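\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\bigO{{\cal O}}
\def\sech{{\rm sech}}
\newcommand{\e}{\epsilon}
\newcommand{\lb}{\lambda}
\newcommand{\X}{\mathcal X}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A determinantal proof of the solitonic asymptotics for the
Korteweg-de Vries equation in the small dispersion limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys and Grava proved that, for small dispersion, the solution of the
Korteweg-de Vries equation breaks up into a train of solitons at the trailing
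edge of its oscillatory zone. We give an elementary proof, with the same error
term, which uses no Riemann-Hilbert problem. The solution is compared with one
that does not break. The difference is expressed by a Fredholm determinant, and
the solitons come from applying Laplace's method to the terms of the Fredholm
series. The initial data need not be analytic.
\end{abstract}

\section{Introduction}

Let $u(x,t,\e)$ solve the Korteweg-de Vries (KdV) equation
\begin{equation}\label{KdV}
u_t+6uu_x+\e^2u_{xxx}=0,\qquad u(x,0,\e)=u_0(x),
\end{equation}
where $u_0$ is a single negative hump and $\e>0$ is small. Dropping the last
term gives the Hopf equation $u_t+6uu_x=0$. Its solution approximates $u$ until
the gradient catastrophe, which occurs at time $t_c=1/\max(-6u_0')$. Shortly
after $t_c$ the approximation fails on an interval $[x^-(t),x^+(t)]$, where $u$
is described by a rapidly oscillating modulated elliptic wave \cite{GP,LL,DVZ}.

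Claeys and Grava studied the three transitions between these two descriptions.
They found the second member of the Painlev\'e~I hierarchy at the point of
catastrophe \cite{CG1}, the Hastings-McLeod solution of Painlev\'e~II at the
leading edge $x^-$ \cite{CG2}, and a train of solitons at the trailing edge
$x^+$ \cite{CG3}. The last result is our subject.

Write $f_L$ and $f_R$ for the inverses of the decreasing and the increasing
part of $u_0$. The trailing edge is found, together with two numbers
$-1<a<v<0$, from the degenerate Whitham equations \cite{Tian,GT}
\begin{equation}\label{edge}
x^+=6ta+f_L(a),\qquad 6t+\theta(v;a)=0,\qquad
\int_a^v(6t+\theta(\lb;a))\sqrt{\lb-a}\,d\lb=0,
\end{equation}
in which
\[
\theta(\lb;a)=\frac1{2\sqrt{\lb-a}}\int_a^\lb\frac{f_L'(\xi)\,d\xi}{\sqrt{\lb-\xi}}.
\]
The number $a$ is called $u$ in \cite{CG3}.

The proof in \cite{CG3} is a steepest descent analysis of a Riemann-Hilbert
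problem. It starts from the complex WKB asymptotics of the reflection
coefficient \cite{Ramond} and uses the $G$-function, the lenses and the Airy
parametrix of \cite{CG1,CG2}. It then builds an outside parametrix and a
Hermite parametrix which change from one soliton to the next. Both have to be
corrected near the top of each soliton, and the first correction to the final
problem has to be computed as well.

None of these steps is needed below. Shortly before $t_c$ we flatten the steep
part of the solution. This gives a second KdV solution $\wt u$, which does not
break and is therefore controlled by an energy estimate. Marchenko's equation
gives $u-\wt u=2\e^2\partial_x^2\ln\det(I+K)$ exactly. Up to a negligible
error, $K$ is a positive operator produced by tunnelling at spectral values
close to $v$. The terms of its Fredholm series are Gaussian integrals to
leading order, and their sum factorizes, with one factor for each soliton.

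\begin{Assumptions}\label{ass}\
\begin{itemize}
\item[(a)] $u_0$ is real and belongs to
$\X:=H^\infty(\mathbb R)\cap L^2(\mathbb R,x^4dx)$, where $H^\infty=\bigcap_jH^j$.
\item[(b)] $u_0$ decreases strictly from $0$ to $-1$ and then increases strictly to $0$.
\item[(c)] The gradient catastrophe is generic: $-u_0'$ attains its maximum at
one point, and the value $u_c$ of $u_0$ at this point satisfies $f_L'''(u_c)\ne0$.
\end{itemize}
\end{Assumptions}

\begin{theorem}\label{main}
Under Assumptions \ref{ass} there is $T>t_c$ with the following property. Fix
$t\in(t_c,T)$, a solution $(x^+,a,v)$ of (\ref{edge}), a number $M>0$ and an
integer $N\ge M$. Then, as $\e\to0$, uniformly for $|y|\le M$,
\begin{equation}\label{result}
u\Big(x^++\frac{\e\ln\e}{2\sqrt{v-a}}\,y,t,\e\Big)
=a+2(v-a)\sum_{k=0}^N\sech^2X_k+\bigO(\e\ln^2\e),
\end{equation}
where
\begin{align*}
&X_k=\tfrac12(\tfrac12-y+k)\ln\e-\ln(\sqrt{2\pi}\,h_k)-(k+\tfrac12)\ln\gamma,\\
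&h_k=\frac{2^{k/2}}{\pi^{1/4}\sqrt{k!}},\qquad
\gamma=4(v-a)^{5/4}\sqrt{-\partial_v\theta(v;a)}.
\end{align*}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{CG3}. There $u_0$ is negative, has a
single local minimum, and is analytic and $\bigO(|x|^{-3-s})$, $s>0$, in a
sectorial neighborhood of $\mathbb R$. These conditions imply (b) and, by
Cauchy's estimates, (a). That paper speaks of \emph{the} point of gradient
catastrophe and of a uniquely determined trailing edge. In (c) we have written
out this uniqueness, as is done in \cite{BMM}.
\end{remark}

\begin{remark}
In \cite{CG3} the sum in (\ref{result}) is printed as an infinite series,
although the proof there retains only the two nearest solitons. The sum has to
be finite, as in the restatement \cite{GK}; this was pointed out by Blackstone,
Miller and Mitchell \cite{BMM}. Indeed,
\begin{equation}\label{ratio}
e^{2X_{k+1}}/e^{2X_k}=\e(k+1)/(2\gamma^2).
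\end{equation}
So (\ref{result}) remains true for any $N$ between $M$ and $\gamma^2/\e$. But
$X_k$ returns through $0$ near $k=2e\gamma^2/\e$, in steps of about $\frac12$,
and the full series has a spurious contribution of order one.
\end{remark}

\begin{remark}
Several of the ideas we use are known. The closest precedent is Khruslov's
derivation of logarithmically spaced solitons from Marchenko's equation, for
step-like data at large times \cite{Kh}; see \cite{BM} for a Riemann-Hilbert
counterpart. The determinant formula goes back to Dyson \cite{Dyson}, and its
expansion in positive terms is the starting point of Lax and Levermore
\cite{LL}. A sum of Gaussian integrals like ours appears in Eynard's description
of the birth of a cut in random matrix theory \cite{Eynard}. Rybkin has
exploited the fact that changing a potential on a left half-line changes the
reflection coefficient by an analytic function \cite{Ry1}, and has studied the
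dressing of a background solution by a measure \cite{Ry2}. The function $\phi$
below is the function $\widehat\phi$ of \cite{CG3}. What seems to be new is the
comparison with a non-breaking solution started just before $t_c$.
\end{remark}

Section \ref{s2} contains the determinant formula and two lemmas on Weyl
functions. Section \ref{s3} contains the proof of the theorem. Apart from
standard analysis, we quote only classical scattering theory, the persistence
of $\X$ under the KdV flow, and the connection formula at a simple real turning
point.

\section{Marchenko equation for KdV and Weyl functions}\label{s2}

\subsection{Determinant formula for two solutions}

Put $L_q=\e^2\partial_x^2+q$. Let $q\in\X$ be real and suppose that $L_q\le0$,
so that there are no eigenvalues. By interpolation, $xq\in H^\infty$. We recall
the following facts \cite{Faddeev,DT,Mar}.

For $\lb=-\zeta^2$, $\Im\zeta\ge0$, the equation $L_q\psi=\lb\psi$ has Jost
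solutions $\psi_\pm\sim e^{\pm i\zeta x/\e}$, $x\to\pm\infty$. They are analytic
for $\Im\zeta>0$ and continuous up to the real axis. The Weyl functions are
$m_\pm=\mp\e\psi_\pm'/\psi_\pm$. One has $\psi_+=(I+A)e^{i\zeta\cdot/\e}$, where
$A$ is a Volterra operator whose real continuous kernel $A(x,z)$, $z\ge x$,
depends only on $q|_{[x,\infty)}$. On each $L^2(x,\infty)$ the operator $I+A$ is
bounded and has an inverse of the same form. For real $\zeta\ne0$, $\psi_-$ is a
multiple of $\overline{\psi_+}+R\psi_+$, where $R\in L^2$ and $|R|\le1$. Let $F$
be the operator with kernel $F(z+z')$, where
$F(z)=\frac1{2\pi\e}\int Re^{i\zeta z/\e}d\zeta$. Marchenko's equation and the
reconstruction formula read
\begin{equation}\label{marchenko}
(I+A)(I+F)(I+A^*)=I\quad\mbox{on }L^2(x,\infty),\qquad q(x)=2\e^2\frac d{dx}A(x,x).
\end{equation}
The KdV flow is globally defined on $\X$ \cite{Kato}. It preserves the
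inequality $L_q\le0$, and in time $s$ it multiplies $R$ by $e^{8i\zeta^3s/\e}$.
Moreover, $\psi=e^{4i\zeta^3s/\e}\psi_+$ satisfies \cite{GGKM,Mar}
\begin{equation}\label{lax}
\psi_s=q_x\psi-(2q+4\lb)\psi_x.
\end{equation}

Given $b<0$, let $\Gamma$ be the line $\Re\lb=b$, oriented upwards, with the
segment $[b-i,b+i]$ replaced by the other three sides of the rectangle
$[b,1]\times[-1,1]$. We write $f\otimes g$ for the operator with kernel
$f(z)g(z')$. Tildes mark objects attached to $\wt u$.

\begin{proposition}\label{det}
Let $u,\wt u$ be KdV solutions with values in $\X$. Suppose that at time $t_0$
we have $L_u\le0$, $L_{\wt u}\le0$, and $u=\wt u$ on $[x_0,\infty)$. Let
$t=t_0+\tau$ with $\tau>0$, and put
\[
G=\frac1{m_++m_-},\qquad \wt G=\frac1{m_++\wt m_-},\qquad
\Psi(x,\lb)=e^{4i\zeta^3\tau/\e}\,\frac{\wt\psi_+(x,t,\zeta)}{\wt\psi_+(x_0,t_0,\zeta)},
\]
the Weyl functions being evaluated at $(x_0,t_0)$. Then at time $t$
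\begin{equation}\label{dyson}
u-\wt u=2\e^2\partial_x^2\ln\det(I+K)_{L^2(x,\infty)},\qquad
K=\frac1{2\pi i\e}\int_\Gamma(G-\wt G)\,\Psi\otimes\Psi\,d\lb.
\end{equation}
\end{proposition}

\begin{proof}
At time $t_0$, (\ref{marchenko}) shows that $F=\wt F$ on $(2x_0,\infty)$. By the
Paley-Wiener theorem, $(R-\wt R)e^{2i\zeta x_0/\e}$ extends to a bounded
analytic function in $\Im\zeta>0$. For real $\zeta\neq0$, computing a Wronskian
gives $-2i\zeta G=(\overline{\psi_+}+R\psi_+)\psi_+$ at $(x_0,t_0)$, and likewise
for $\wt G$. Hence the extension is given by
\[
R-\wt R=-2i\zeta(G-\wt G)/\wt\psi_+(x_0,t_0,\zeta)^2 .
\]
At time $t$, the Fourier integral for $F-\wt F$ contains the extra factor
$e^{8i\zeta^3\tau/\e}$. By Jordan's lemma we may move its path to the image of
$\Gamma$ in the upper half plane, which is asymptotic to the rays
$\arg\zeta=3\pi/4$ and $\arg\zeta=\pi/4$. There $F-\wt F$ is an integral of the
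operators $e^{i\zeta\cdot/\e}\otimes e^{i\zeta\cdot/\e}$ which converges in trace
norm. Since $-2i\zeta\,d\zeta=i\,d\lb$, and this path runs through $\Gamma$
backwards, we get
\[
K=(I+\wt A)(F-\wt F)(I+\wt A^*).
\]
By (\ref{marchenko}) it follows that $(I+K)^{-1}=(I+B^*)(I+B)$ on
$L^2(x,\infty)$, where $I+B=(I+A)(I+\wt A)^{-1}$. The derivative
$\partial_x\ln\det(I+K)$ is the value of the kernel of $(I+K)^{-1}-I$ at the
corner $(x,x)$. As $B$ is a Volterra operator, this value is
$B(x,x)=A(x,x)-\wt A(x,x)$. One more derivative gives (\ref{dyson}).
\end{proof}

\subsection{Asymptotics for the Weyl functions}

From now on $\e$ is small, and $c,C>0$ denote constants independent of $\e$ and
$\lb$. Square roots are principal. We write
\[
f\lesssim g\quad\mbox{if}\quad |f|\le\e^{-C\sqrt{1+|\lb|}}\,g,
\qquad\mbox{and}\qquad d={\rm dist}(\lb,(-\infty,\tfrac12]).
\]
Thus $\lesssim$ ignores powers of $\e$ and of $1+|\lb|$. For bounded $\lb$ it
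costs only a power of $\e$.

The first lemma says that, under a barrier, a Weyl function is exponentially
close to a local quantity which is analytic across the spectrum.

\begin{lemma}\label{barrier}
Let $q\in\X$ be bounded in $C^2(\mathbb R)$ uniformly in $\e$, with
$q\le\frac12$. Let $\alpha<\beta$ and $\delta>0$, and suppose that
$q\le b-\delta$ on $[\alpha-\delta,\beta]$. For $\Re\lb\ge b$ put
$p=\sqrt{\lb-q}$ and $S=\Re\int_\alpha^\beta p\,dx$. Define $\chi$ and $n$ by
\[
L_q\chi=\lb\chi,\qquad\chi'(\beta)=0,\qquad\chi(\alpha)=1,\qquad n=-\e\chi'/\chi .
\]
\begin{itemize}
\item[(a)] On $[\alpha-\delta,\beta]$, $\chi$ and $n$ are analytic in $\lb$ and
real for real $\lb$, and
\begin{equation}\label{wkb}
n=p-\frac{\e q'}{4p^2}+\bigO\Big(\frac{\e^2}{|p|}+|p|e^{-c|p|(\beta-x)/\e}\Big).
\end{equation}
\item[(b)] Let $\omega$ be a smooth cutoff, equal to $1$ for $x\le\beta-\e$ and
to $0$ for $x\ge\beta$, with $\omega^{(j)}=\bigO(\e^{-j})$. Let
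$\psi=\psi_+/\psi_+(\alpha)$, and let $\|\cdot\|$ be the norm of
$H^2(\alpha-C_0\e|\ln\e|,\infty)$ with $C_0$ fixed. Then $\|\omega\chi\|\lesssim1$
and, if $d>0$,
\[
\|\psi-\omega\chi\|\lesssim d^{-1}e^{-S/\e},\qquad
m_+(\alpha)-n(\alpha)\lesssim d^{-1}e^{-2S/\e}.
\]
\end{itemize}
The constants depend only on $b$, $\delta$, $\beta-\alpha$, $C_0$ and the bound for $q$.
\end{lemma}

\begin{proof}
(a) For a nonzero solution with $\chi'(\beta)=0$, the quantity
\[
-\e^2\overline\chi\chi'(x)=\int_x^\beta\big(\e^2|\chi'|^2+(\lb-q)|\chi|^2\big)
\]
has positive real part when $x<\beta$. So $\chi$ has no zeros, $\chi$ and $n$
are well defined and analytic, and $\Re n\ge0$. The Riccati equation
$\e n'=n^2-p^2$ is satisfied by $n_0=p-\e q'/(4p^2)$ up to an error
$\bigO(\e^2/|p|^2)$. Therefore
\[
\e(n-n_0)'=(n+n_0)(n-n_0)+\bigO(\e^2/|p|^2),\qquad \Re(n+n_0)\ge c|p|.
\]
Integrating to the left from $\beta$, where $n=0$, gives (\ref{wkb}).

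(b) By (a), $\int|n-p|\,dx=\bigO(\e)$. Hence
$|\chi(x)|\le C\exp(-\e^{-1}\Re\int_\alpha^xp)$ and $|\e\chi'|\le C|p\chi|$. This
gives $\|\omega\chi\|\lesssim1$. It also shows that $f=(L_q-\lb)(\omega\chi)$,
which is supported in $[\beta-\e,\beta]$, satisfies $f\lesssim e^{-S/\e}$.

The Dirichlet operator $L_D$ on $(\alpha,\infty)$ is self-adjoint and at most
$\frac12$, and
\[
\psi=\omega\chi+r,\qquad r=(\lb-L_D)^{-1}f .
\]
Thus $r\lesssim d^{-1}e^{-S/\e}$ in $L^2(\alpha,\infty)$, and then in
$H^2(\alpha,\infty)$ by the differential equation. To the left of $\alpha$, $r$
solves the homogeneous equation, so Gronwall's lemma extends the bound over a
distance $C_0\e|\ln\e|$. Finally, Green's formula gives
\[
\e\,(n-m_+)(\alpha)=\int_\alpha^\infty\psi f=\int_{\beta-\e}^\beta(\omega\chi+r)f
\lesssim d^{-1}e^{-2S/\e}.\qedhere
\]
\end{proof}

Reflecting $x$ gives the same lemma for $m_-$, with the Neumann point to the
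left of $\alpha$. The second lemma is the usual tunnelling formula.

\begin{lemma}\label{tunnel}
Let $W\in\X$ be fixed and let $q=W+\e^2r\in\X$, with $r$ bounded in
$L^1\cap L^\infty$. Let $\lb$ range over a compact interval in $(-\infty,0)$ on
which $V=\lb-W$ has exactly one zero $x_\lb$ in $(-\infty,x_0]$, and suppose that
this zero is simple and $x_\lb<x_0$. Put $p=\sqrt{V(x_0)}$ and
$S=\int_{x_\lb}^{x_0}\sqrt V dx$. Then, uniformly in $\lb$,
\[
m_-(x_0,\lb+i0)=p+\bigO(\e),\qquad \Im m_-(x_0,\lb+i0)=p\,e^{-2S/\e}(1+\bigO(\e)).
\]
\end{lemma}

\begin{proof}
We apply Olver's turning point theorem \cite[Ch.~11, Theorem 3.1]{Olver} to
$\e^2w''=(V-\e^2r)w$. Its error-control function has uniformly bounded variation
on $(-\infty,x_0]$, because the zero is simple, $V(-\infty)<0$, $V''\in L^1$,
$V'\in L^2$, and $\int|r||V|^{-1/2}\le C$. The theorem then provides real
solutions $w_1,w_2$ with the following behavior. For $x\le x_\lb-1$, with
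$\Theta=\frac\pi4+\e^{-1}\int_x^{x_\lb}|V|^{1/2}$,
\[
|V|^{1/4}(w_1+iw_2)=e^{i\Theta}+\bigO(\e),\qquad
\e|V|^{-1/4}(w_1+iw_2)'=-ie^{i\Theta}+\bigO(\e).
\]
At $x_0$, up to factors $1+\bigO(\e)$,
\[
w_1=p^{-1/2}e^{S/\e},\qquad w_2=\tfrac12p^{-1/2}e^{-S/\e},\qquad
\e w_1'=pw_1,\qquad \e w_2'=-pw_2 .
\]
At $\lb+i0$ we have $\e\psi_-'/\psi_-\to i\sqrt{-\lb}$ as $x\to-\infty$. So
$\psi_-$ is a multiple of $w_1+\nu w_2$ with $\nu=-i+\bigO(\e)$. Both claims
follow, the second from
$\Im m_-=\e\,\Im\nu\,(w_1w_2'-w_1'w_2)/|w_1+\nu w_2|^2$.
\end{proof}

\section{Asymptotic analysis of the determinant}\label{s3}

\subsection{$\phi$-function and choice of $T$}

Put $g_t=f_L'+6t$, where $f_L'=-\infty$ at values where $u_0'$ vanishes. By
Assumption \ref{ass}(c), $g_{t_c}\le0$, with equality only at $u_c$, and
$g_{t_c}$ is bounded away from $0$ outside every neighborhood of $u_c$. Also
$f_L'''(u_c)<0$. Write $\xi_j=u_c+j\rho$, where $\rho>0$ is so small that $f_L$
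is smooth and $f_L'''<0$ on $[\xi_{-1},\xi_4]\subset(-1,0)$. Define
\[
\phi(\lb)=\int_a^\lb g_t(\xi)\sqrt{\lb-\xi}\,d\xi
=\int_a^\lb(6t+\theta(\xi;a))\sqrt{\xi-a}\,d\xi .
\]
The last two equations in (\ref{edge}) say that $\phi(v)=\phi'(v)=0$.

\begin{proposition}\label{phase}
If $t-t_c>0$ is small enough, then $\xi_{-1}<a<v<\xi_1$ and
\[
\phi''(v)=\sqrt{v-a}\,\partial_v\theta(v;a)<0,\qquad \sup_{(-1,a]}g_t<0 .
\]
Moreover, $\phi(\lb)\le-c(\lb-v)^2$ on each compact subset of $(a,\xi_4]$.
\end{proposition}

\begin{proof}
We have $\phi=(\lb-a)^{3/2}P$ with
$P(\lb)=\int_0^1g_t(a+r(\lb-a))\sqrt{1-r}\,dr$. The equation $P(v)=0$ reads
\[
\int_0^1|g_{t_c}(a+r(v-a))|\sqrt{1-r}\,dr=4(t-t_c).
\]
As $t\downarrow t_c$, the function $r\mapsto a+r(v-a)$ therefore tends to $u_c$
in measure, so $a,v\to u_c$. Once $\xi_{-1}<a<v<\xi_1$, we have $P''<0$ on
$[a,\xi_4]$. Together with $P(v)=P'(v)=0$, this proves the claims about $\phi$.

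It also gives $g_t(a)=\frac32P(a)<0$. Since $P(v)=0$, $g_t$ is positive
somewhere in $(a,v)$. By concavity, $g_t\le g_t(a)$ on $[\xi_{-1},a]$. On
$(-1,\xi_{-1}]$ the function $g_t=g_{t_c}+6(t-t_c)$ has a negative upper bound
if $t-t_c$ is small.
\end{proof}

Put $\ell_0=\int_{\xi_1}^{\xi_2}|g_{t_c}|\,d\xi$. We fix $0<t_0<t_c<T$ such that
Proposition \ref{phase} holds for $t_c<t<T$, and such that $16(T-t_0)$ is smaller
than both $\sqrt\rho\,\ell_0$ and $f_R(\xi_{-1})-f_L(\xi_{-1})$. Now fix
$t\in(t_c,T)$, and write $\tau=t-t_0$ and $\ell=f_R(a)-f_L(a)$. Then
\begin{equation}\label{short}
16\tau<\ell,\qquad16\tau<\sqrt\rho\,\ell_0 .
\end{equation}
These inequalities are the reason for starting at $t_0$ rather than at $0$. They
make the growth of $\Psi$ in time too weak to compete with tunnelling over a
long distance.

\subsection{Comparison solution}

The following estimate is well known; compare \cite{MR}.

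\begin{lemma}\label{energy}
Let $U$ be a Hopf solution with values in $\X$ which does not break for
$s_0\le s\le s_1$, and let $q$ be a KdV solution with values in $\X$. If $w=q-U$
is $\bigO(\e^2)$ in every $H^j$ at time $s_0$, then this holds uniformly on
$[s_0,s_1]$. If $w(s_0)=0$, then also $w=\bigO(\e^2)$ in $L^1$.
\end{lemma}

\begin{proof}
We have $w_s+6qw_x+6U_xw+\e^2w_{xxx}=-\e^2U_{xxx}$. The dispersive term drops
out of the $H^j$ energy identity. For $j\ge2$ this gives
\[
\frac d{ds}\|w\|_{H^j}\le C(1+\|w\|_{H^j})\|w\|_{H^j}+C\e^2,
\]
and the first claim follows from Gronwall's lemma. The function $xw$ satisfies
the same linear equation with right hand side $6qw+3\e^2w_{xx}-\e^2xU_{xxx}$,
which is $\bigO(\e^2)$ in $L^2$. If $w(s_0)=0$ we get $xw=\bigO(\e^2)$ in $L^2$,
and so $w=\bigO(\e^2)$ in $L^1$.
\end{proof}

Let $W$ be the solution at time $t_0$ of the Hopf equation with data $u_0$. By
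the lemma, $u(\cdot,t_0)=W+\bigO(\e^2)$ in $L^1$ and in every $H^j$. The two
monotone parts of $W$ have inverses $f_L(\xi)+6t_0\xi$ and $f_R(\xi)+6t_0\xi$.
Let
\[
x(s)=x^+-6a(t-s),\qquad x_0=x(t_0).
\]
Then $W(x_0)=a$, and $W\le a$ on $[x_0,x_0+\ell]$.

On the decreasing part of $W$ we have $-W'=1/(6\tau-g_t(W))$. By Proposition
\ref{phase}, we can therefore choose $\sigma,\eta>0$ such that
\begin{equation}\label{slope}
6\tau\sigma<1,\qquad -W'<\sigma\ \mbox{ on }[x_0-2\eta,\infty),\qquad b:=a+\sigma\eta<v .
\end{equation}
Choose $\eta'\in(\eta,2\eta)$ with $W(x_0-\eta')<b$, and $x_1\le x_0-\eta'-\ell$
with $|W'|<\sigma/2$ on $(-\infty,x_1]$. Take $\omega_0\in C_c^\infty(\mathbb R)$,
$0\le\omega_0\le1$, which has $|\omega_0'|\le\sigma/2$ on $(-\infty,x_1]$, equals
$1$ on $[x_1,x_0-\eta']$, and then decreases, vanishing on $[x_0-\eta,\infty)$.
Define
\[
\wt W=W-\omega_0(W-a),\qquad \wt u(\cdot,t_0)=u(\cdot,t_0)-\omega_0(W-a),
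\]
and let $\wt u$ evolve by KdV.

On the support of $\omega_0$ we have $0\le W-a\le1$. Hence
$L_{\wt u}\le L_u\le0$ at time $t_0$, and Proposition \ref{det} applies; we use
it with the number $b$ from (\ref{slope}). Also
$\wt W'=(1-\omega_0)W'-\omega_0'(W-a)\ge-\sigma$. So the Hopf solution $\wt U$
which starts from $\wt W$ at time $t_0$ does not break up to time $t$. By Lemma
\ref{energy} and the method of characteristics, for $t_0\le s\le t$,
\begin{equation}\label{background}
\wt u=\wt U+\bigO(\e^2)\ \mbox{ in }C^2,\qquad \wt U(x(s),s)=a,\qquad
\wt U(\cdot,s)\le a\ \mbox{ on }[x(s),x(s)+\ell].
\end{equation}
Finally, $\wt W<b$ on $[x_1,x_0]$, and $\wt W=a$ on a subinterval of length $\ell$.

\subsection{Localization of the kernel}

Write $\kappa=\sqrt{\lb-a}$ and $\kappa_v=\sqrt{v-a}$. For $b\le\Re\lb\le1$ we have
\begin{equation}\label{cube}
\Re\kappa\ge c\sqrt{1+|\lb|},\qquad \Re\kappa^3\le(\Re\lb-a)\,\Re\kappa\le2\,\Re\kappa .
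\end{equation}
The points $x$ in Theorem \ref{main} satisfy $|x-x^+|<C_0\e|\ln\e|$ for a fixed
$C_0$. Let $\|\cdot\|$ be the norm of $H^2(x^+-C_0\e|\ln\e|,\infty)$. We call an
operator \emph{negligible} if it is an integral of operators $f\otimes g$ with
$\int\|f\|\|g\|=\bigO(\e^j)$ for every $j$. The symbol $\equiv$ denotes equality
up to a negligible operator.

\paragraph{To the right.}
Apply Lemma \ref{barrier} to $\wt u(\cdot,s)$ on $[x(s),x(s)+\ell]$. By
(\ref{background}), $e^{-S/\e}\lesssim e^{-\ell\,\Re\kappa/\e}$. Write
$n_+(s,\lb)$ for the value of $n$ at $x(s)$, and $n_+=n_+(t_0,\lb)$. From now on
$\omega$, $\chi$ and $n$ refer to the case $s=t$. By (\ref{lax}),
\[
\Psi(x^+,\lb)=\exp\int_{t_0}^t\Big(\wt u_x+\frac{4\lb+2\wt u-6a}\e\,\wt m_+\Big)(x(s),s)\,ds,
\qquad\lb\in\Gamma .
\]
Let $\Lambda(\lb)$ be the same expression with $n_+(s,\lb)$ in place of
$\wt m_+$, and put
\[
\Phi(x,\lb)=\Lambda(\lb)\,\omega(x)\chi(x,\lb).
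\]
This function is analytic for $\Re\lb\ge b$ and real for real $\lb$.

Along $x(s)$ we have $4\lb+2\wt u-6a=4\kappa^2+\bigO(\e^2)$ and, by (\ref{wkb}),
$n_+(s,\lb)=\kappa-\e\wt u_x/(4\kappa^2)+\bigO(\e^2/|\kappa|)$. The terms with
$\wt u_x$ cancel, and so
\begin{equation}\label{Lambda}
\Lambda=\exp\big(4\tau\kappa^3/\e+\bigO(\e|\kappa|)\big),\qquad
\|\Phi\|\lesssim e^{4\tau\Re\kappa^3/\e}.
\end{equation}
On $\Gamma$ we have $d\ge\frac12$, and Lemma \ref{barrier}(b) gives
\begin{equation}\label{right}
m_+-n_+\lesssim e^{-2\ell\,\Re\kappa/\e},\qquad
\|\Psi-\Phi\|\lesssim e^{(4\tau\Re\kappa^3-\ell\,\Re\kappa)/\e}.
\end{equation}

\paragraph{To the left.}
Apply the reflected lemma to $\wt u(\cdot,t_0)$ on $[x_1,x_0]$. This gives a
function $n_-=\kappa+\bigO(\e)$, analytic for $\Re\lb\ge b$, with
\begin{equation}\label{left1}
\wt m_--n_-\lesssim d^{-1}e^{-2\ell\,\Re\kappa/\e}.
\end{equation}
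Apply it also on $[x_0-\eta,x_0]$, where $u=\wt u$ at time $t_0$, so that $m_-$
and $\wt m_-$ have the same local approximation. For $0\le r\le1$ and
$\Re\lb\ge b$, (\ref{slope}) gives
$\Re(\lb-W(x_0-r\eta))\ge(1-r)\Re(\kappa^2)$. Since $\Re\sqrt z$ increases with
$\Re z$ and with $|\Im z|$, we obtain
\[
\Re\int_{x_0-\eta}^{x_0}\sqrt{\lb-W}\,dx\ge\eta\,\Re\kappa\int_0^1\sqrt{1-r}\,dr
=\tfrac23\eta\,\Re\kappa .
\]
Put $\eta_*=\min(\frac23\eta,\ell)$. Combining this bound with (\ref{left1}), and
using (\ref{slope}) and (\ref{short}), we get
\begin{equation}\label{left2}
m_--n_-\lesssim d^{-1}e^{-2\eta_*\Re\kappa/\e},\qquad \eta_*>4\tau(b-a).
\end{equation}

Now define
\[
G^+=\frac1{n_++m_-},\qquad G^0=\frac1{n_++n_-}.
\]
The function $G^0$ is analytic and uniformly bounded for $\Re\lb\ge b$. On
$\Gamma$, the denominators of $G,\wt G,G^+,G^0$ are all $2\kappa+\bigO(\e)$. In
the integrand of (\ref{dyson}) we replace $G,\wt G,\Psi$ by $G^+,G^0,\Phi$. By
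(\ref{cube})--(\ref{left1}), the error is
$\lesssim e^{-(\ell-16\tau)\Re\kappa/\e}$. So (\ref{short}) gives
\begin{equation}\label{K1}
K\equiv\frac1{2\pi i\e}\int_\Gamma(G^+-G^0)\,\Phi\otimes\Phi\,d\lb .
\end{equation}

\subsection{Reduction to a neighborhood of $v$}

Consider $L_u$ at time $t_0$ on $(-\infty,x_0+\ell)$, with a Neumann condition
at the end point. The value of its resolvent kernel at $(x_0,x_0)$ is $G^+/\e$.
Hence there is a positive measure $\mu$ on $(-\infty,\frac12]$ such that
\begin{equation}\label{herglotz}
G^+(\lb)=\int\frac{d\mu(\xi)}{\lb-\xi},\qquad\int\frac{d\mu(\xi)}{1-\xi}=G^+(1)\le C .
\end{equation}
Fix $b'\in(a,b)$. On $[b',\xi_4]$, Lemma \ref{barrier}(a) shows that $n_+$ is
analytic and real, with $n_+=\kappa+\bigO(\e)$. Lemma \ref{tunnel} also applies
there, with $p=\kappa$ and
\[
S=-\int_a^\lb g_{t_0}(\xi)\sqrt{\lb-\xi}\,d\xi=4\tau\kappa^3-\phi(\lb).
\]
By Stieltjes inversion, on $[b',\xi_4]$,
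\begin{equation}\label{density}
\frac{d\mu}{d\lb}=\frac{\Im m_-}{\pi|n_++m_-|^2}
=\frac{1+\bigO(\e)}{4\pi\kappa}\,e^{(2\phi-8\tau\kappa^3)/\e}.
\end{equation}

\begin{proposition}\label{reduction}
Let $J=[v-\e^{2/5},v+\e^{2/5}]$. Then
\[
K\equiv K^0:=\frac1\e\int_J\Phi\otimes\Phi\,d\mu .
\]
\end{proposition}

\begin{proof}
The density (\ref{density}) is uniformly bounded near $b$. With
(\ref{herglotz}), this gives
\begin{equation}\label{log}
|G^+(\lb)|\le\int\frac{d\mu(\xi)}{|\lb-\xi|}\le C(1+|\ln d|),\qquad \Re\lb=b,\quad 0<d=|\Im\lb|\le1 .
\end{equation}
We may therefore use Fubini's theorem and Cauchy's formula on the rectangle
$[b,1]\times[-1,1]$. This turns (\ref{K1}) into
\[
K\equiv\frac1\e\int_{(b,1/2]}\Phi\otimes\Phi\,d\mu
+\frac1{2\pi i\e}\int_{b-i\infty}^{b+i\infty}(G^+-G^0)\,\Phi\otimes\Phi\,d\lb .
\]
Three parts of this expression have to be discarded.

\emph{The vertical line.} Here $G^+-G^0=G^+G^0(n_--m_-)$. By (\ref{cube}),
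(\ref{Lambda}) and (\ref{left2}),
\[
|G^+-G^0|\,\|\Phi\|^2\lesssim|G^+|\,d^{-1}e^{-c\,\Re\kappa/\e}.
\]
For $d\ge1$, $G^+$ is bounded. Together with (\ref{log}), this shows that the
part $d\ge e^{-C_1/\e}$ is negligible for any fixed $C_1$. On the remaining
segment, $|G^+-G^0|\le C(1+|\ln d|)$ and $\|\Phi\|\le e^{C/\e}$. So this segment
is negligible too if $C_1$ is large.

\emph{The interval $[\xi_4,\frac12]$.} Let $x_2<x_0$ be the point where
$W=\xi_2$. Then $x_0-x_2=\int_a^{\xi_2}|g_{t_0}|\ge\ell_0$. Apply the reflected
Lemma \ref{barrier} to $u(\cdot,t_0)$ on $[x_2,x_0]$, with $\xi_3$ in place of
$b$. It gives $n^\sharp=\kappa+\bigO(\e)$, analytic for $\Re\lb\ge\xi_3$, with
\[
m_--n^\sharp\lesssim d^{-1}e^{-2\sqrt\rho\,\ell_0/\e}.
\]
The function $G^\sharp=1/(n_++n^\sharp)$ is analytic and bounded on the rectangle
$[\xi_3,1]\times[-1,1]$. On the boundary of this rectangle, $|G^+|\le C/d$ and
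$|\lb-\xi_3|\le Cd$. Integrating over the boundary, we find
\[
\int_{[\xi_3,1/2]}(\xi-\xi_3)^2d\mu(\xi)
=\frac1{2\pi i}\oint(\lb-\xi_3)^2(G^+-G^\sharp)\,d\lb
\lesssim e^{-2\sqrt\rho\,\ell_0/\e}.
\]
Thus $\mu([\xi_4,\frac12])$ obeys the same bound. On this interval
$\kappa^3<2$, so $\|\Phi\|^2\lesssim e^{16\tau/\e}$. The contribution is
negligible by (\ref{short}).

\emph{The set $[b,\xi_4]\setminus J$.} By (\ref{Lambda}), (\ref{density}) and
Proposition \ref{phase},
\[
\|\Phi\|^2\,d\mu/d\lb\lesssim e^{2\phi/\e}\le\exp(-c\e^{-1/5}).\qedhere
\]
\end{proof}

Transfer $K$ and $K^0$ from $L^2(x,\infty)$ to $L^2(0,\infty)$ by translation.
Since $\|\cdot\|$ is an $H^2$ norm, they become $C^2$ functions of $x$ with values
in the trace class. In this sense $K^0$ and its first two derivatives are
$\bigO(\e^{-C})$, while $K-K^0$ and its first two derivatives are smaller than
any power of $\e$. Moreover $K^0\ge0$, so $(I+K^0)^{-1}$ has norm at most $1$.
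The identity
\[
\partial_x^2\ln\det(I+K)={\rm tr}\big[(I+K)^{-1}K_{xx}-((I+K)^{-1}K_x)^2\big]
\]
therefore allows us to replace $K$ by $K^0$. With $D=\e\partial_x$,
(\ref{dyson}) and (\ref{background}) give
\begin{equation}\label{uK0}
u(x,t,\e)=a+2D^2\ln\det(I+K^0)+\bigO(\e|\ln\e|).
\end{equation}

\subsection{Final determinant}

Put
\[
H(x;\lb,\lb')=\frac1\e\int_x^\infty\Phi(z,\lb)\Phi(z,\lb')\,dz,\qquad
E(x,\lb)=e^{(4\tau\kappa^3-\kappa(x-x^+))/\e}.
\]
The operator $K^0$ has the same nonzero eigenvalues as the operator with kernel
$H$ on $L^2(J,\mu)$. So
\begin{equation}\label{series}
\det(I+K^0)=\sum_{k\ge0}Z_k,\qquad
Z_k=\frac1{k!}\int_{J^k}\det[H(x;\lb_i,\lb_l)]_{i,l=1}^k\prod_{i=1}^kd\mu(\lb_i),\qquad Z_0=1 .
\end{equation}

Let $\lb,\lb'$ lie in a fixed small complex disk around $v$, and write
$\kappa'=\sqrt{\lb'-a}$. By (\ref{wkb}) and (\ref{background}),
$n(z,\lb)=\kappa+\bigO(\e+|z-x^+|)$ for $z\le x^++\ell/2$. With (\ref{Lambda}),
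this gives
\[
\Phi(x,\lb)=E(x,\lb)(1+\bigO(\e\ln^2\e)),\qquad
\frac{\Phi(x+\e r,\lb)}{\Phi(x,\lb)}=e^{-\kappa r}+\bigO(\e|\ln\e|\,e^{-cr}),\quad r\ge0 .
\]
(Beyond $x^++\ell/2$, both the quotient and $e^{-\kappa r}$ are
$\bigO(\e e^{-cr})$.) These formulas determine $H$. They also determine
\[
DH=-\Phi(x,\lb)\Phi(x,\lb'),\qquad D^2H=-(n(x,\lb)+n(x,\lb'))\,DH .
\]
Writing $H=E(x,\lb)E(x,\lb')\,Q(x;\lb,\lb')$, we obtain
\begin{equation}\label{Q}
D^j\Big(Q-\frac1{\kappa+\kappa'}\Big)=\bigO(\e\ln^2\e),\qquad j=0,1,2 .
\end{equation}

Row and column operations give $\det[Q(x;\lb_i,\lb_l)]=\Delta(\lb)^2\mathcal Q_k$.
Here $\Delta$ is the Vandermonde determinant, and $\mathcal Q_k$ is the
determinant of the divided differences
$Q[\lb_1,\dots,\lb_i;\lb_1,\dots,\lb_l]$. Since $Q$ is analytic in $\lb$ and
$\lb'$, Cauchy's estimates show that $|D^j\mathcal Q_k|\le C^{k^2}$ on $J^k$ for
all $k$ and $j\le2$. For fixed $k$, they show together with (\ref{Q}) and
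Cauchy's determinant formula that
\begin{equation}\label{cauchy}
D^j\Big(\mathcal Q_k-\prod_i\frac1{2\kappa_i}\prod_{i<l}\frac1{(\kappa_i+\kappa_l)^4}\Big)
=\bigO(\e\ln^2\e),\qquad\kappa_i=\sqrt{\lb_i-a}.
\end{equation}
Moreover $DE^2=-2\kappa E^2$. At $x=x^++y\e\ln\e/(2\kappa_v)$, (\ref{density})
gives
\begin{equation}\label{weight}
E^2d\mu=\frac{1+\bigO(\e)}{4\pi\kappa}\,\e^{-y\kappa/\kappa_v}e^{2\phi(\lb)/\e}d\lb
\qquad\mbox{on }J .
\end{equation}

\paragraph{Large $k$.}
The mass of (\ref{weight}) is $\bigO(\e^{-M})$, and
$\Delta^2\le(2\e^{2/5})^{k(k-1)}$ on $J^k$. Fix an integer
$k_0\ge\max(5M+6,N+1)$. Then for small $\e$
\begin{equation}\label{tail}
|D^jZ_k|\le C^{k^2}\e^{2k(k-1)/5-Mk}\le\e^k,\qquad k>k_0,\quad j\le2 .
\end{equation}

\paragraph{Bounded $k$.}
Insert (\ref{cauchy}) and (\ref{weight}) in $D^jZ_k$, and substitute
$\lb_i=v+z_i\sqrt{\e/|\phi''(v)|}$, so that $|z_i|\le C\e^{-1/10}$. By Taylor's
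formula, the integrand is a constant times
\[
\Delta(z)^2e^{-|z|^2}\Big(1+\sqrt\e\,\mathcal P(z)+\bigO\big(\e\ln^2\e\,(1+|z|)^6\big)\Big),
\]
where $\mathcal P$ is an odd polynomial. The odd term integrates to zero. The
$h_i$ are the leading coefficients of the orthonormal Hermite polynomials, so
\[
\frac1{k!}\int_{\mathbb R^k}\Delta(z)^2e^{-|z|^2}dz=\prod_{i<k}h_i^{-2}.
\]
Since $4\kappa_v^2\sqrt{|\phi''(v)|}=\gamma$, we obtain for $k\le k_0$ and $j\le2$
\begin{equation}\label{Zk}
D^jZ_k=\big((-2k\kappa_v)^j+\bigO(\e\ln^2\e)\big)Z_k^0,\qquad
Z_k^0=\frac{\e^{k^2/2-ky}}{\gamma^{k^2}(2\pi)^k}\prod_{i<k}h_i^{-2}=\prod_{i<k}e^{2X_i}.
\end{equation}

\paragraph{Summation.}
Let $\Pi=\prod_{i=0}^{k_0-1}(1+e^{2X_i})$. By (\ref{ratio}), the $k$-th
elementary symmetric function of the numbers $e^{2X_i}$ equals
$Z_k^0(1+\bigO(\e))$. As $DX_i=-\kappa_v$, the operator $D$ multiplies this
function by $-2k\kappa_v$. Hence (\ref{series}), (\ref{tail}) and (\ref{Zk}) give
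\[
D^j\big(\det(I+K^0)-\Pi\big)=\bigO(\e\ln^2\e)\,\Pi,\qquad D^j\Pi=\bigO(\Pi),\qquad j=0,1,2 .
\]
Consequently
\[
D^2\ln\det(I+K^0)=D^2\ln\Pi+\bigO(\e\ln^2\e)
=(v-a)\sum_{i=0}^{k_0-1}\sech^2X_i+\bigO(\e\ln^2\e).
\]
The terms with $i>N$ are $\bigO(\e^{3/2})$, because $N\ge M$. Substitution in
(\ref{uK0}) gives (\ref{result}), and the proof of Theorem \ref{main} is
complete.\hfill$\Box$

\end{document}
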